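# Christol's theorem for generalized power series in several variables, with polynomial bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a perfect field of characteristic $p$, and give $\mathbb Q^n$ any total order compatible with addition. We prove that a generalized power series in $k((t^{\mathbb Q^n}))$ is algebraic over $k(t_1,\dots,t_n)$ if and only if it is automatic after a dilation of the exponents. This establishes the several-variable generalization conjectured by Kedlaya. For graded orders and nonnegative exponents, we bound the dimensions of the spaces underlying the automaton by a polynomial in the degree and the height, independent of $p$. In one variable the bound is $d^2(3h+1)$, and the exponent of $d$ cannot be lowered.

## 1. Introduction

### Previous results

Christol [Ch, CKMR] proved that a power series over $\mathbb F_q$ is algebraic if and only if a finite automaton generates its coefficients. The theorem has been extended along two separate lines.

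*Integer exponents.* Salon [Sa] treated several variables. Denef–Lipshitz, Sharif–Woodcock and Harase treated perfect coefficient fields, replacing the automaton by a finite-dimensional space stable under the Cartier operators (see [ABC] for the history). Bridy [Br] bounded the number of states by $(1+o(1))q^{h+d+g-1}$ for a one-variable series of degree $d$, height $h$ and genus $g$. Adamczewski, Bostan and Caruso [ABC] bounded the dimension in $n$ variables by $(d+1)\binom{h+n}{n}$. Duan and Wang [DW] recently treated completions of domains of finite type over $\mathbb F_q$.

*Rational exponents.* Kedlaya [K1, K2] proved Christol's theorem for generalized power series in one variable over $\mathbb F_q$. In [K3] he extended it to algebraically closed coefficient fields of characteristic $p$. In [K2, §8.2] he conjectured a generalization to several variables.

To my knowledge, the several-variable case has remained open, and no bound of Bridy's type was known for generalized power series, even in one variable. This paper provides both.

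### Definitions

Let $k$ be a perfect field of characteristic $p$, let $t=(t_1,\dots,t_n)$, and put $K=k(t)$. An imperfect field can be replaced by its perfect closure without affecting algebraicity.

Fix any total order on $\mathbb Q^n$ compatible with addition. Let $H=k((t^{\mathbb Q^n}))$ be the field of series $x=\sum x_\gamma t^\gamma$ with well-ordered support. It is a perfect field with valuation $v(x)=\min\operatorname{supp}x$. Put
$$\Gamma=\mathbb Z[1/p]^n,\qquad I=\Gamma\cap[0,1)^n,\qquad \Sigma=\{0,\dots,p-1\}^n .$$
Write $|\gamma|$ for the sum of the coordinates of $\gamma$, which may be negative.

For $f\in H$ supported in $\Gamma$, define
$$u_{j,\gamma}=\sum_{m\in\mathbb Z^n}\big(f_{p^j(m+\gamma)}\big)^{1/p^j}\,t^m\qquad(j\ge0,\ \gamma\in I),$$
$$w_{j,m}=\sum_{\gamma\in I}\big(f_{(m+\gamma)/p^j}\big)^{p^j}\,t^\gamma\qquad(j\ge0,\ m\in\mathbb Z^n).$$
Let $U(f)$ be the $k$-span of the $u_{j,\gamma}$, and $W(f)$ the $k$-span of the $w_{j,m}$. These spaces govern the digits before and after the radix point, respectively.

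Call $f$ **automatic** if it is supported in $\Gamma$ and both spaces are finite-dimensional. For finite $k$, this says exactly that a finite automaton computes $f_\gamma$ from the base-$p$ expansion of $\gamma$ (Proposition 4).

### New results

**Theorem A.** *Let $n$, $k$ and the order be arbitrary.*

1. *A series $f\in H$ supported in $\Gamma$ is algebraic over $K$ if and only if it is automatic.*
2. *A series $f\in H$ is algebraic over $K$ if and only if $f(t_1^\mu,\dots,t_n^\mu)$ is automatic for some integer $\mu\ge1$. One can take $\mu\le[K(f):K]$.*

When $k$ is algebraically closed, so is $H$. Theorem A then describes an algebraic closure of $k(t_1,\dots,t_n)$.

Call the order **graded** if $|\gamma|<|\gamma'|$ implies $\gamma<\gamma'$. The usual order on $\mathbb Q$ is graded.

**Theorem B.** *Suppose the order is graded and $f\in H$ is supported in $\Gamma\cap[0,\infty)^n$. Suppose $P(t,f)=0$, where $P\in k[t,y]$ is nonzero, of degree at most $d$ in $y$ and total degree at most $h$ in $t$. Then $U(f)$ and $W(f)$ have dimension at most*
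$$N=\begin{cases}d^2(3h+1)&(n=1),\\[2pt] d^2\dbinom{2dh+n}{n}&(n\ge2).\end{cases}$$
*If $k=\mathbb F_q$ with $q=p^e$, an automaton with at most $(e+1)q^N+2$ states computes the coefficients of $f$.*

The following version does not mention a total order. A subset of $\mathbb Q^n$ is *well-partially-ordered* if, for the coordinatewise order, it has no infinite decreasing sequence and no infinite antichain.

**Corollary C.** *Let $f=\sum f_\gamma t^\gamma$ have coefficients in $\mathbb F_q$ and well-partially-ordered support $S\subset\mathbb Q^n$. Then $f$ is algebraic over $\mathbb F_q(t)$ if and only if, for some integer $\mu\geq1$ and some $b\in\mathbb Z^n$, we have $\mu S+b\subset\Gamma\cap[0,\infty)^n$ and a finite automaton computes $\gamma\mapsto f_{(\gamma-b)/\mu}$.*

Section 7 deduces that Hadamard products and diagonals preserve algebraicity. Section 8 shows that the exponent $n$ of $h$ in Theorem B is optimal, as is the exponent $2$ of $d$ when $n=1$. In particular, the dimension bound of [ABC] fails for generalized power series. I do not claim that the dependence on $d$ is optimal for $n\ge2$.

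### Method and credits

The main step is to span $K(f)$, over a suitable field, by series with nonpositive support that satisfy a triangular Frobenius system. An integrality property of these series gives a zero estimate (Lemma 10), which yields Theorem B.

Lemmas 2 and 3 adapt arguments of [BCCD, ABC]. Splitting an Artin–Schreier equation into positive and negative parts is the device Kedlaya uses in one variable. The triangular form is analogous to the Katz–Gabber canonical extension [Ka] and to the description of Hahn solutions of Mahler equations by Faverjon and Roques [FR]. Grid-based series come from the theory of transseries [vdH]. Truncation results like Lemma 7 are known in valuation theory [vdD]; we give a direct proof.

## 2. Operators and automata

Let $\Omega=\mathbb Z_{(p)}^n$ be the group of rational vectors with denominators prime to $p$. Then $\Omega\cap\Gamma=\mathbb Z^n$. Let $F\subset H$ be the subfield of series supported in $\Omega$.

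For $x\in H$, $g\in F$, $\gamma\in\Gamma$ and $a\in\Sigma$, put
$$\pi_\gamma(x)=\sum_{m\in\Omega}x_{m+\gamma}t^m,\qquad \Lambda_a(g)=\sum_{m\in\Omega}(g_{pm+a})^{1/p}t^m,\qquad \rho(x)=\sum_{\beta\in I}x_\beta t^\beta .$$
The map $\pi_\gamma:H\to F$ is $F$-linear. If $x$ is supported in $\Gamma$, then $\pi_\gamma(x)$ is supported in $\mathbb Z^n$. Call a $k$-subspace of $F$ **stable** if every Cartier operator $\Lambda_a$ preserves it.

Comparing coefficients gives the following identities, for $g,g'\in F$ and $b\in\mathbb Z^n$:
$$g=\sum_{a\in\Sigma}t^a\Lambda_a(g)^p,\qquad \Lambda_a(g'g^p)=\Lambda_a(g')\,g, \tag{1}$$
$$\pi_\gamma(t^bx)=\pi_{\gamma-b}(x),\qquad \Lambda_a\pi_\gamma(x^p)=\pi_{(\gamma+a)/p}(x), \tag{2}$$
$$\rho(x)^p=\sum_{a\in\Sigma}t^a\rho(t^{-a}x^p). \tag{3}$$
The map $(\gamma,a)\mapsto(\gamma+a)/p$ is a bijection $I\times\Sigma\to I$. In this notation,
$$u_{j,\gamma}=\pi_\gamma(f^{1/p^j}),\qquad w_{j,m}=\rho(t^{-m}f^{p^j}).$$

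**Lemma 1.** *Let $f$ be supported in $\Gamma$.*

*(a) $U(f)$ is the smallest stable space containing $\pi_\gamma(f)$ for all $\gamma\in I$.*

*(b) $U(f)\subset U(f^p)$, and $\dim W(f)\le\dim W(f^p)+\dim U(f)$.*

*(c) If the restrictions of the $\pi_\gamma$ $(\gamma\in I)$ to $K(f)$ span a $k$-space of finite dimension $D$, then $\dim W(f)\le D$.*

*Proof.* Part (a) follows from (2).

The inclusion in (b) is immediate from the formula for $u_{j,\gamma}$. The space $W(f)$ is spanned by $W(f^p)$ and the $w_{0,m}$. The $w_{0,m}$ are the rows of the matrix $(f_{m+\gamma})_{m\in\mathbb Z^n,\gamma\in I}$, whose columns are the $u_{0,\gamma}$. Equality of row and column rank gives the inequality.

For (c), note that $x_\gamma$ is the constant term of $\pi_\gamma(x)$. So the functionals $x\mapsto x_\gamma$ $(\gamma\in I)$ on $K(f)$ span a space of dimension at most $D$. Hence $\rho(K(f))$, which contains $W(f)$, has dimension at most $D$. ∎

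**Lemma 2.** *Let $f\in H$ be separable algebraic over $K$. Let $P=\sum_{i=0}^dP_i(t)y^i\in k[t,y]$ be its irreducible polynomial, of degree $d$ in $y$, with $\deg P_i\le h$. Put $Y_i=f^i/P_y(f)$ for $i\geq0$, where $P_y=\partial P/\partial y$. Then $Y_0,\dots,Y_{d-1}$ is a $K$-basis of $K(f)$, and*
$$f=\sum_{i<d}(i-d)P_iY_i,\qquad Y_i=\sum_{j<d}B_{ij}Y_j^p\quad(0\le i<d), \tag{4}$$
*with $B_{ij}\in k[t]$ of total degree at most $(p-1)h$.*

*Proof.* The basis assertion is clear. The first identity follows by evaluating $yP_y-dP$ at $f$.

For the second, write $P=(y-f)Q(y)$, so that $Q(f)=P_y(f)$. Also write
$$y^iP^{p-1}=\sum_{r=0}^{p-1}y^rS_r(y^p).$$
The coefficients of each $S_r$ are polynomials in $t$ of degree at most $(p-1)h$. Since $i+d(p-1)\le pd-1$, we have $\deg S_{p-1}<d$. Now
$$Y_i=\operatorname{Res}_{y=f}\frac{y^i}{P}=\sum_{r=0}^{p-1}\operatorname{Res}_{y=f}\left(\frac{y^r}{(y-f)^p}\cdot\frac{S_r(y^p)}{Q(y)^p}\right).$$
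The last factor is a power series in $(y-f)^p$, so only $r=p-1$ contributes. Thus $Y_i=S_{p-1}(f^p)/P_y(f)^p$. ∎

**Lemma 3.** *An element of $F$ is algebraic over $K$ if and only if it lies in a finite-dimensional stable space. If $V$ is such a space, its $K$-span $KV$ is closed under $p$-th powers.*

*Proof.* By (1), $KV$ lies in the $K$-span of the $p$-th powers of a $K$-basis of $KV$. Comparing dimensions gives equality, so $KV$ is closed under $p$-th powers. For $g\in V$, the elements $g,g^p,g^{p^2},\dots$ are therefore $K$-linearly dependent, and $g$ is algebraic.

Conversely, let $g\in F$ be algebraic. If its irreducible polynomial had the form $\sum c_i(t)y^{pi}$, a suitable $\Lambda_a$ would give a nontrivial relation $\sum\Lambda_a(c_i)g^i=0$ of lower degree. So $g$ is separable, and Lemma 2 applies to it. By (1) and (4), the span of the $t^bY_i$ with $b\in\mathbb N^n$, $|b|\le h$ and $i<d$ is stable and contains $g$. ∎

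To include negative exponents, we represent elements of $\Gamma$ by words
$$\varepsilon\,a_{r-1}\cdots a_0\,.\,a_{-1}\cdots a_{-s}\qquad\text{of value}\qquad p^r\varepsilon+\sum_i a_ip^i .$$
Here $r,s\ge0$, the $a_i$ lie in $\Sigma$, and $\varepsilon\in\{0,-1\}^n$ is a separate sign symbol. An automaton *computes* $f$ if, reading from left to right, it outputs $f_\gamma$ on every word of value $\gamma$, and $0$ on malformed words.

For nonnegative supports the sign symbol can be dropped. This gives the usual notion, since conventions on leading and trailing zeros do not affect regularity.

**Proposition 4.** *Let $k=\mathbb F_q$ with $q=p^e$, and let $f$ be supported in $\Gamma$. Then $f$ is automatic if and only if a finite automaton computes it. In that case $2+q^{\dim U(f)}+e\,q^{\dim W(f)}$ states suffice.*

*Proof.* By the Myhill–Nerode theorem, the minimal number of states is the number of residual functions, which send a suffix to the output after a fixed prefix. The empty prefix and the prefixes with no valid completion account for at most two.

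Consider a nonempty valid prefix without a radix point, of integer value $m$. Take a suffix consisting of $j$ digits of value $a$, the point, and a fractional part $\gamma$. The output is $f_{p^jm+a+\gamma}$. This is the $p^j$-th power of the coefficient of $t^m$ in $u_{j,(a+\gamma)/p^j}$. So the residual is determined by the linear functional "coefficient of $t^m$" on $U(f)$.

Consider next a prefix of value $m/p^j$ with $j$ digits after the point. Its residual is $\gamma\mapsto f_{(m+\gamma)/p^j}$, which is determined by $w_{j,m}$ and $j\bmod e$. This proves the bound.

Conversely, suppose an automaton with finite state set $Q$ computes $f$. By the same formulas, $w_{j,m}$ is determined by a state and $j\bmod e$. Likewise $u_{j,\gamma}$ is determined by $j\bmod e$ and the map $Q\to\mathbb F_q$ induced by the corresponding suffix. So both families are finite. ∎

**Proposition 5.** *An automatic series $f$ is algebraic over $K$, of degree at most $p^{\dim U(f)\dim W(f)}$.*

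*Proof.* Choose a basis $w_1,\dots,w_s$ of the span of the $w_{0,m}$, and points $\gamma_1,\dots,\gamma_s\in I$, such that the coefficient of $t^{\gamma_j}$ in $w_i$ is $1$ for $i=j$ and $0$ otherwise. Then $w_{0,m}=\sum_if_{m+\gamma_i}w_i$ for every $m$. Hence
$$f=\sum_i u_{0,\gamma_i}w_i .$$

The space $KU(f)$ is closed under $p$-th powers by Lemmas 1(a) and 3, and $KW(f)$ is closed under $p$-th powers by (3). So the $K$-span of the products $uw$, with $u\in U(f)$ and $w\in W(f)$, is closed under $p$-th powers. It contains $f$ and has dimension at most $r=\dim U(f)\dim W(f)$. Thus $f,f^p,\dots,f^{p^r}$ are $K$-linearly dependent. ∎

## 3. A field closed under truncation

Extending $k$ to its algebraic closure changes neither algebraicity nor the dimensions of $U(f)$ and $W(f)$. **In Sections 3–6 we therefore assume that $k$ is algebraically closed.**

A *grid* is a set
$$\delta_0+\mathbb N\delta_1+\dots+\mathbb N\delta_r\subset\mathbb Q^n\qquad(\delta_1,\dots,\delta_r>0).$$
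Grids are well-ordered, and a finite union or sum of grids is contained in a grid. So the series supported in some grid form a subring $G$ of $H$.

By Dickson's lemma, the set of $(\nu_i)\in\mathbb N^r$ with $\delta_0+\sum\nu_i\delta_i\ge0$ has finitely many minimal elements. Hence the nonnegative part of a grid lies in a monoid generated by finitely many positive elements. Any finitely many elements of $G$ of nonnegative valuation therefore lie in the image of a single substitution homomorphism
$$k[[X_1,\dots,X_s]]\to G,\qquad X_i\mapsto t^{\eta_i},\quad \eta_i>0 .$$
It follows that $G$ is a field and that Hensel's lemma holds in its valuation ring. Hensel's lemma also holds in the Hahn field $F$, and the lift of a simple root is unique in $H$.

Define
$$T=\{x\in F\cap G: x\text{ is algebraic over }K\},\qquad \mathcal O=\{x\in T:v(x)\ge0\}.$$
Then $T$ is a field containing $K$ and all $t^\gamma$ with $\gamma\in\Omega$. By the preceding remarks it has the following property.

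**(H)** For any polynomial over $\mathcal O$, each simple root in $k$ of its reduction lifts to a root in $\mathcal O$.

Write $x_{<\theta}=\sum_{\gamma<\theta}x_\gamma t^\gamma$, and use the same notation for sets of exponents.

**Lemma 6.** *Let $S$ be a grid, and let $E\subset\mathbb Q^n$ be bounded in the Euclidean sense. Then there are only finitely many sets $S_{<\theta}$ with $\theta\in E$.*

*Proof.* Suppose not. These sets are well-ordered by inclusion, so there are $\theta_j\in E$ and $s_j\in S$ with
$$\theta_1\le s_1<\theta_2\le s_2<\cdots .$$
Write $s_j=\delta_0+\sum_i\nu_{ij}\delta_i$. After passing to a subsequence, each sequence $(\nu_{ij})_j$ is constant or strictly increasing. At least one is strictly increasing. Let $\delta$ be the largest $\delta_i$ whose sequence is strictly increasing, and put
$$\Delta=\{\gamma\in\mathbb Q^n:-C\delta\le\gamma\le C\delta\text{ for some }C\in\mathbb N\}.$$
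This is a $\mathbb Q$-subspace that is convex for the order. We have $s_j-s_1\in\Delta$ and $s_j-s_1\ge(j-1)\delta$. Hence
$$\theta_{j+1}-s_1\in\Delta,\qquad \theta_{j+1}-s_1>(j-1)\delta .$$

On the other hand, the vectors $\theta_{j+1}-s_1$ have bounded coordinates in any basis of $\Delta$. Taking a basis of positive elements shows that they are all at most one fixed element of $\Delta$. So they are all at most a fixed multiple of $\delta$, a contradiction. ∎

**Lemma 7.** *If $x\in T$, then $x_{<0}\in T$.*

*Proof.* Only algebraicity needs proof. Let $V$ be the smallest stable space containing $x$. It is finite-dimensional by Lemma 3. Each $\Lambda_a$ preserves $F\cap G$, so all elements of $V$ are supported in one grid.

By Lemma 6, the series $u_{<\theta}$, with $u\in V$ and $\theta\in\mathbb Q^n\cap[-1,0]^n$, span a finite-dimensional space. This space is stable, because
$$\Lambda_a(u_{<\theta})=(\Lambda_au)_{<(\theta-a)/p}\qquad\text{and}\qquad(\theta-a)/p\in[-1,0]^n .$$
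It contains $x_{<0}$, so Lemma 3 applies. ∎

## 4. A basis with nonpositive support

**Lemma 8.** *Let $Z,x\in H$ satisfy $Z^p-Z=x$, where $x$ has negative support. Then $Z$ has nonpositive support, and*
$$Z=c+\sum_{j\ge1}x^{1/p^j}$$
*for some $c\in k$. Each coefficient of this sum has only finitely many nonzero contributions.*

*Proof.* For $\gamma>0$ we have $Z_\gamma=(Z_{\gamma/p})^p$. Since $\gamma/p^j$ strictly decreases and the support is well-ordered, $Z_\gamma=0$.

For $\gamma<0$ the sequence $p^J\gamma$ strictly decreases. So the coefficient of $t^\gamma$ in both $Z^{1/p^J}$ and $x^{1/p^J}$ vanishes for all large $J$. Now use $Z=Z^{1/p^J}+\sum_{j=1}^Jx^{1/p^j}$. ∎

**Proposition 9.** *Let $Y_0,\dots,Y_{d-1}\in H$ satisfy $Y_i=\sum_jB_{ij}Y_j^p$ with $B_{ij}\in T$. Then $M=\sum_iTY_i$ has a $T$-basis $Z_1,\dots,Z_r$ such that each $Z_i$ has nonpositive support and*
$$Z_i^p-Z_i=\sum_{j<i}c_{ij}Z_j, \tag{5}$$
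*where the $c_{ij}\in T$ have negative support.*

*If all $B_{ij}$ lie in $\mathcal O$, the $Z_i$ can be chosen in $\mathcal L=\sum_i\mathcal OY_i$.*

*Proof.* The space $M$ lies in the span of the $p$-th powers of any of its bases. Comparing dimensions shows that $\varphi(x)=x^p$ preserves $M$ and takes bases to bases.

*Step 1: a triangular basis.* Let $V\neq0$ be a finite-dimensional $T$-space with a $p$-semilinear map $\varphi$ that takes bases to bases. We claim that $\varphi$ has a nonzero fixed vector.

Take $u\ne0$ in $V$ and a relation $\varphi^su=\sum_{i<s}c_i\varphi^iu$ with $s$ minimal. Since $\varphi$ preserves linear independence, $c_0\ne0$. Writing $x=x_{s-1}$, the vector $\sum_{i<s}x_i\varphi^iu$ is fixed precisely when
$$x_0=c_0x^p,\qquad x_i=x_{i-1}^p+c_ix^p\quad(0<i<s).$$
Successive substitution reduces this system to one equation
$$x=\sum_{j=1}^sb_jx^{p^j},\qquad b_j\in T,\quad b_s\ne0 .$$

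Put
$$\lambda=\max_{b_j\neq0}\frac{-v(b_j)}{p^j-1}\in\Omega,$$
and substitute $x=t^\lambda x'$. The equation becomes $x'=\sum b_j'(x')^{p^j}$, with all $b'_j\in\mathcal O$ and at least one of them a unit. Its reduction is separable of degree greater than one, so it has a nonzero root in $k$. Property (H) proves the claim.

Apply the claim to $M$ and to its successive quotients. We obtain a $\varphi$-stable flag
$$0=M_0\subset M_1\subset\dots\subset M_r=M,\qquad\dim M_i=i,$$
and elements $y_i\in M_i\setminus M_{i-1}$ with $y_i^p-y_i\in M_{i-1}$.

*Step 2: integrality.* Suppose all $B_{ij}\in\mathcal O$. Finitely generated torsion-free modules over a valuation ring are free. Splitting off successive quotients, we get an $\mathcal O$-basis $e_1,\dots,e_r$ of $\mathcal L$ such that $e_1,\dots,e_i$ span $M_i$ for each $i$.

The hypothesis on the $B_{ij}$ gives $e_i=\sum_j\beta_{ij}e_j^p$ with $\beta_{ij}\in\mathcal O$. Since $e_1^p,\dots,e_i^p$ is a basis of $M_i$, we have $\beta_{ij}=0$ for $j>i$.

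Write $y_i\equiv ce_i\pmod{M_{i-1}}$ with $c\in T^\times$. Then
$$c^pe_i^p\equiv ce_i\equiv c\beta_{ii}e_i^p\pmod{M_{i-1}}.$$
So $c^{p-1}=\beta_{ii}$, and hence $c\in\mathcal O$. Replacing $y_i$ by $ce_i$, we may assume $y_i\in\mathcal L$.

*Step 3: removing nonnegative terms.* Suppose a basis $Z_1,\dots,Z_{i-1}$ of $M_{i-1}$ has been constructed. Start with $y=y_i$, and write $y^p-y=\sum_{j<i}c_jZ_j$.

Treat $j=i-1,\dots,1$ in turn. By Lemma 7 and (H), there is $x\in\mathcal O$ with
$$x^p-x=(c_j)_{<0}-c_j .$$
Replace $y$ by $y+xZ_j$. Since
$$(xZ_j)^p-xZ_j=(x^p-x)Z_j+x^p(Z_j^p-Z_j),$$
this replaces $c_j$ by $(c_j)_{<0}$ and otherwise changes only the $c_l$ with $l<j$.

Let $Z_i$ be the final value of $y$. It satisfies (5), and it lies in $\mathcal L$ in the integral case. The right side of (5) has negative support, so $Z_i$ has nonpositive support by Lemma 8. ∎

## 5. Proof of Theorem A

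**Part 1.** Automatic series are algebraic by Proposition 5. Conversely, let $f$ be algebraic and supported in $\Gamma$. By Lemma 1(b) we may replace $f$ by a power $f^{p^s}$, and so assume that $f$ is separable. Apply Proposition 9 to the basis of Lemma 2. This gives $K(f)\subset\sum_iTZ_i$.

Let $\mathcal R$ be the set of $x\in H$ such that all $\pi_\gamma(x)$, $\gamma\in I$, lie in one finite-dimensional stable space. By Lemma 3, this is equivalent to requiring that these series be algebraic and span a finite-dimensional $k$-space. Since the $\pi_\gamma$ are $T$-linear and $T$ is algebraic over $K$, the set $\mathcal R$ is a $T$-vector space. It contains $1$.

We show by induction that $Z_i\in\mathcal R$. By (5) and the inductive hypothesis, $x=Z_i^p-Z_i$ lies in $\mathcal R$ and has negative support. Let $V$ be a finite-dimensional stable space containing $\pi_\gamma(x)$ for all $\gamma\in I$. By (2), $V$ also contains $\pi_\gamma(x^{1/p^j})$ for all $j\geq0$ and $\gamma\in I$.

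Let $c$ be the constant term of $Z_i$. By Lemma 8, the elements
$$\sum_{j=1}^J\pi_\gamma(x^{1/p^j})\in V$$
stabilize coefficient by coefficient to $\pi_\gamma(Z_i-c)$ as $J\to\infty$. Elements of $V$ are determined by a fixed finite set of coefficients, so this sequence is eventually constant. Hence $\pi_\gamma(Z_i-c)\in V$ for all $\gamma\in I$, and $Z_i\in\mathcal R$.

Thus $K(f)\subset\mathcal R$. Lemma 1(a) shows that $U(f)$ is finite-dimensional.

The restriction of $\pi_\gamma$ to $K(f)$ is determined by the vector $(\pi_\gamma(Y_0),\dots,\pi_\gamma(Y_{d-1}))$. For $\gamma\in I$ these vectors lie in a finite-dimensional $k$-space. So $W(f)$ is finite-dimensional by Lemma 1(c).

**Part 2.** The substitution $t^\gamma\mapsto t^{\mu\gamma}$ is an automorphism of $H$ that maps $K$ onto a subfield of finite index in $K$. It therefore preserves and reflects algebraicity. By Part 1, it suffices to show that if $f$ has degree $d$, then $\mu\operatorname{supp}f\subset\Gamma$ for some $\mu\le d$. We use a standard character argument.

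A character $\chi:\mathbb Q^n/\Gamma\to k^\times$ defines a $K$-automorphism $\sum x_\gamma t^\gamma\mapsto\sum\chi(\gamma)x_\gamma t^\gamma$ of $H$. Let $A\subset\mathbb Q^n/\Gamma$ be generated by finitely many classes from $\operatorname{supp}f$. It is finite of order prime to $p$, so it has $\#A$ characters. They all extend to $\mathbb Q^n/\Gamma$, because $k^\times$ is divisible, and they give distinct conjugates of $f$. Hence $\#A\le d$.

So the subgroup generated by the whole support has order at most $d$. Take $\mu$ to be this order. ∎

## 6. Proof of Theorem B

We may replace $P$ by an irreducible factor and assume that its degree in $y$ is exactly $d$. Put
$$D(d)=d(3h+1)\quad(n=1),\qquad D(d)=d\binom{2dh+n}{n}\quad(n\ge2),$$
so that $N=dD(d)$.

Assume first that $f$ is separable. The order is graded, so $k[t]\subset\mathcal O$. The integral case of Proposition 9 therefore applies to (4).

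For $x\ne0$ put $\operatorname{ord}x=|v(x)|$, the least total degree occurring in $x$, and put $\operatorname{ord}0=\infty$. This is a valuation, and it is nonnegative on $\mathcal O$. Set
$$\Theta=\{\gamma\in\Gamma:\ \text{every coordinate of }\gamma\text{ is}<1,\ \ |\gamma|\ge-h\}.$$
This set contains $I$.

**Lemma 10 (zero estimate).** *Let $\pi$ be a finite $k$-linear combination of the $\pi_\gamma$ with $\gamma\in\Theta$. If $\operatorname{ord}\pi(Y_i)>h$ for $0\le i<d$, then $\pi$ vanishes on $K(f)$.*

*Proof.* Each $Z_l$ is an $\mathcal O$-linear combination of the $Y_i$, and $\pi$ is $T$-linear. Hence $\operatorname{ord}\pi(Z_l)>h$.

On the other hand, suppose $t^m$ occurs in $\pi(Z_l)$. Then $m+\gamma\in\operatorname{supp}Z_l$ for some $\gamma\in\Theta$. So $m+\gamma\le0$, and therefore $|m|\le-|\gamma|\le h$.

Thus $\pi(Z_l)=0$ for every $l$. Since $K(f)\subset\sum_lTZ_l$, the lemma follows. ∎

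**Lemma 11.** *The $k$-span $\Pi$ of the restrictions $\pi_\gamma|_{K(f)}$, $\gamma\in\Theta$, has dimension at most $D(d)$.*

*Proof.* For $\pi\in\Pi$ put
$$\xi(\pi)=(\pi(1),\pi(f),\dots,\pi(f^{d-1})).$$
Each $f^j$ is supported in $\Gamma\cap[0,\infty)^n$, and the coordinates of elements of $\Theta$ are less than $1$. So every exponent in $\pi(f^j)$ has integer coordinates greater than $-1$. That is, $\xi(\pi)\in k[[t]]^d$.

Let $S$ be the Sylvester matrix of size $2d-1$. Its rows express the polynomials
$$y^jP\quad(0\le j\le d-2),\qquad y^jP_y\quad(0\le j\le d-1)$$
in the basis $1,y,\dots,y^{2d-2}$. It is invertible over $K$, since $P$ has degree $d$ and is coprime to $P_y$. Its entries are polynomials of degree at most $h$, so
$$\operatorname{ord}\det S\le(2d-1)h .$$
Evaluate the rows at $f$, divide by $P_y(f)$, and apply the $K$-linear map $\pi$. This gives
$$S\cdot\big(\pi(Y_0),\dots,\pi(Y_{2d-2})\big)^{\mathsf T}=\big(0,\dots,0,\xi(\pi)\big)^{\mathsf T}. \tag{6}$$

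Suppose all entries of $\xi(\pi)$ have order greater than $2dh$. Then Cramer's rule gives $\operatorname{ord}\pi(Y_i)>h$ for all $i<d$, so $\pi=0$ by Lemma 10. Thus $\pi$ is determined by the terms of $\xi(\pi)$ of degree at most $2dh$. This proves $\dim\Pi\le d\binom{2dh+n}{n}$.

For $n=1$ we can do better. Put $R=k[[t]]$ and
$$J=\{\xi\in R^d:(0,\dots,0,\xi)^{\mathsf T}\in SR^{2d-1}\}.$$
The quotient $R^d/J$ embeds in $R^{2d-1}/SR^{2d-1}$, whose $k$-dimension is $\operatorname{ord}\det S$. Hence $J$ is free of rank $d$, and $t^{h+1}J$ has codimension at most
$$(2d-1)h+d(h+1)\le d(3h+1)$$
in $R^d$. If $\xi(\pi)\in t^{h+1}J$, then (6) gives $\pi(Y_i)\in t^{h+1}R$, so $\pi=0$ by Lemma 10. Thus $\Pi$ embeds in $R^d/t^{h+1}J$. ∎

Lemmas 11 and 1(c) give $\dim W(f)\le D(d)$.

To bound $U(f)$, let $V$ be the span of the $\pi_\gamma(Y_i)$ with $\gamma\in\Theta$ and $i<d$. Its dimension is at most $dD(d)$. By (2) and the first identity of (4), it contains $\pi_\gamma(f)$ for every $\gamma\in I$.

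By (2) and the second identity of (4), $\Lambda_a\pi_\gamma(Y_i)$ is a $k$-linear combination of series
$$\pi_{(\gamma-b+a)/p}(Y_j),\qquad b\in\mathbb N^n,\quad |b|\le(p-1)h .$$
If $\gamma\in\Theta$, each coordinate of $\gamma-b+a$ is less than $p$, and $|\gamma-b+a|\ge-ph$. So $(\gamma-b+a)/p\in\Theta$. Hence $V$ is stable, and Lemma 1(a) gives $\dim U(f)\le dD(d)$.

Now drop the separability assumption. Write $P(t,y)=Q(t,y^{p^s})$ with $Q$ separable. Then $g=f^{p^s}$ has degree $d'=d/p^s$, with the same bound $h$. Applying Lemma 1(b) $s$ times gives
$$\dim U(f)\le d'D(d'),\qquad \dim W(f)\le D(d')+s\,d'D(d').$$
Both are at most $dD(d)$, since $s+1\le p^s$.

Finally, the bound on the number of states follows from Proposition 4, applied over the original finite field. ∎

## 7. Consequences

*Proof of Corollary C.* A graded order refines the coordinatewise order. A well-partially-ordered set is therefore well-ordered for any graded order, and the ring of series with such supports is a subring of the corresponding field $H$.

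Such a set also has finitely many minimal elements, so an integer translation moves it into $[0,\infty)^n$. Multiplication by $t^b$ preserves algebraicity. The corollary now follows from Theorem A and Proposition 4. ∎

The next corollary extends to generalized power series the theorems of Furstenberg and Deligne on diagonals, and of Denef–Lipshitz, Sharif–Woodcock and Harase on Hadamard products (see [ABC]). The one-variable Hadamard statement is due to Kedlaya [K2, K3].

**Corollary 12.** *Let $f,g\in H$ be algebraic over $K$.*

*(a) The Hadamard product $\sum f_\gamma g_\gamma t^\gamma$ is algebraic over $K$.*

*(b) If $(1,\dots,1)>0$, the diagonal $\sum_{r\in\mathbb Q}f_{(r,\dots,r)}s^r$ is algebraic over $k(s)$. Under the hypotheses of Theorem B, its degree is at most $p^{N^2}$.*

*Proof.* After a common dilation of the exponents, $f$ and $g$ are automatic. Each generator $u_{j,\gamma}$ or $w_{j,m}$ for the Hadamard product is the Hadamard product of the corresponding generators for $f$ and $g$. So the dimensions of $U$ and $W$ at most multiply.

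Each generator for the diagonal is the diagonal of a generator for $f$, so the dimensions do not increase. Proposition 5 gives both assertions. ∎

## 8. Sharpness

**Proposition 13.** *Let $p\ge5$, $k=\overline{\mathbb F}_p$ and $n=1$, with the usual order. Let $f\in H$ be a root of positive valuation of*
$$P=t(1-y^{p-1}+y^{p+1})-y^p .$$
*Then Theorem B applies with $d=p+1$ and $h=1$, and*
$$(d-1)^2\le\dim U(f)\le4d^2 .$$

For an ordinary power series with the same degree and height, [ABC] gives dimension at most $2(d+1)$.

*Proof.* Put $E=k((t))$. By the Newton polygon, $P$ has $p$ roots of valuation $1/p$ and one root $\alpha_p$ of valuation $-1$. So $[E(f):E]=p$.

Let $z=\sum_{j\ge1}t^{-1/p^j}$. Then
$$z^p-z=t^{-1}=f^{-p}-f^{-1}+f .$$
So $z-f^{-1}$ is a root of $X^p-X=f$, and it lies in $E(f)$ by Hensel's lemma. Comparing degrees gives $E(f)=E(z)$. In particular, $f$ is supported in $\Gamma\cap[0,\infty)$, and Theorem B gives the upper bound.

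For $0\le i<p$, let $\alpha_i$ be the image of $f$ under the $E$-automorphism $z\mapsto z+i$. Then $\alpha_0,\dots,\alpha_p$ are the roots of $P$.

*The Galois group.* The polynomial $P$ is irreducible over $K$, being linear in $t$ with coprime coefficients. Its Galois group contains a $p$-cycle, so it is doubly transitive.

Away from its poles, the function $y^{-p}-y^{-1}+y$ has exactly two critical points $\pm\iota$, where $\iota^2=-1$, and both are simple. Their critical values $\pm(\iota^{-p}+2\iota)$ are distinct, since $p\ge5$. So inertia at either value is generated by a transposition, and the Galois group is $S_{p+1}$. This group has no quotient of order $p$, so the Galois group over $K(z)$ is also $S_{p+1}$.

Applying transpositions to a relation $\sum_i\nu_i\alpha_i=0$ with $\nu_i\in\mathbb F_p$ shows that all $\nu_i$ are equal. Since $p+1\neq0$ in $\mathbb F_p$, the $p$ differences $\alpha_i-\alpha_p$ $(i<p)$ are linearly independent over $\mathbb F_p$.

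*Elements of $KU(f)$.* By (1) and (2),
$$\pi_\gamma(x^p)=\sum_at^a\pi_{(\gamma+a)/p}(x)^p .$$
Lemma 3 and induction then give $\pi_\gamma(f^{p^j})\in KU(f)$ for all $j\ge0$ and $\gamma\in I$.

The nonnegative powers of $z$ have bounded support. So the $\pi_\gamma$ $(\gamma\in I)$ map $K(z)$ into $K$. They have no common kernel on $K(z)$, so they span its $K$-dual. By $E$-linearity, each map $x\mapsto\operatorname{Tr}_{E(z)/E}(z^bx)$ is a $K$-linear combination of the $\pi_\gamma$ on all of $E(z)$. Hence
$$g_{jb}=\sum_{i=0}^{p-1}\alpha_i^{p^j}(z+i)^b\in KU(f)\qquad(0\le j,b<p).$$

*Independence.* Suppose $\sum c_{jb}g_{jb}=0$ with $c_{jb}\in K$. Apply the transposition of $\alpha_0$ and $\alpha_p$ over $K(z)$, and subtract. This gives $A(\alpha_0-\alpha_p)=0$ for the additive polynomial
$$A(X)=\sum_{j,b}c_{jb}z^bX^{p^j}.$$
By conjugation, $A$ vanishes at every $\alpha_i-\alpha_p$, so it has at least $p^p$ roots. Its degree is at most $p^{p-1}$, so $A=0$. Since $z$ has degree $p$ over $K$, all $c_{jb}$ vanish.

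Therefore $\dim_kU(f)\ge\dim_KKU(f)\ge p^2$. ∎

**The exponent of $h$ is optimal.** Let $\ell$ be prime to $p$, and take $f=\prod_{i=1}^n(1-t_i^\ell)^{-1}$. Then $d=1$ and $h=n\ell$. The series $t^bf$ with $b\in\{0,\dots,\ell-1\}^n$ all occur among the $u_{j,\gamma}$. So $\dim U(f)\ge(h/n)^n$.

**No bound in $d$ and $h$ holds in the full generality of Theorem A.** Take $k=\mathbb F_p$ and $n=2$, and fix an irrational $\theta\in(0,1)$. For each $r\in\mathbb N$, order $\mathbb Q^2$ by the linear form $(r+\theta)\gamma_1+\gamma_2$. Split $t_1^{-1}/(1-t_2)$ into its negative and positive parts,
$$g_-=\sum_{i=0}^{r}t_1^{-1}t_2^i,\qquad g_+=\sum_{i>r}t_1^{-1}t_2^i .$$
Then
$$f^{(r)}=\sum_{j\ge1}g_-^{1/p^j}-\sum_{j\ge0}g_+^{p^j}$$
is a root of $t_1(1-t_2)(y^p-y)-1$, a polynomial independent of $r$. The coefficients of $t_1^{-1}t_2^i$ show that the $f^{(r)}$ are pairwise distinct. There are only finitely many automata of each size, so their numbers of states are unbounded. By Proposition 4, so is $\dim U(f^{(r)})+\dim W(f^{(r)})$.

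## References

[ABC] B. Adamczewski, A. Bostan, X. Caruso, *A sharper multivariate Christol's theorem with applications to diagonals and Hadamard products*, arXiv:2306.02640.

[BCCD] A. Bostan, X. Caruso, G. Christol, P. Dumas, *Fast coefficient computation for algebraic power series in positive characteristic*, ANTS XIII, Open Book Series 2 (2019).

[Br] A. Bridy, *Automatic sequences and curves over finite fields*, Algebra Number Theory 11 (2017); arXiv:1604.08241.

[Ch] G. Christol, *Ensembles presque périodiques k-reconnaissables*, Theoret. Comput. Sci. 9 (1979), 141–145.

[CKMR] G. Christol, T. Kamae, M. Mendès France, G. Rauzy, *Suites algébriques, automates et substitutions*, Bull. Soc. Math. France 108 (1980), 401–419.

[DW] L. Duan, C. Wang, *On the generalization of Christol's theorem to domains of finite type over finite fields*, arXiv:2610.14450.

[FR] C. Faverjon, J. Roques, *A purity theorem for Mahler equations*, arXiv:2512.10661.

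[Ka] N. Katz, *Local-to-global extensions of representations of fundamental groups*, Ann. Inst. Fourier 36 (1986).

[K1] K. Kedlaya, *Algebraic generalized power series and automata*, arXiv:math/0110089.

[K2] K. Kedlaya, *Finite automata and algebraic extensions of function fields*, J. Théor. Nombres Bordeaux 18 (2006), 379–420.

[K3] K. Kedlaya, *On the algebraicity of generalized power series*, Beitr. Algebra Geom. 58 (2017); arXiv:1508.01836.

[Sa] O. Salon, *Suites automatiques à multi-indices et algébricité*, C. R. Acad. Sci. Paris Sér. I 305 (1987).

[vdD] L. van den Dries, *Truncation in Hahn fields*, in *Valuation Theory in Interaction*, EMS, 2014.

[vdH] J. van der Hoeven, *Transseries and Real Differential Algebra*, Lecture Notes in Math. 1888, Springer, 2006.
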